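\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem~\ref{thm:main}}
\newtheorem*{mainB}{Theorem~\ref{thm:char}}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathcal{C}}
\def\RR{\mathcal{R}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dig}{dig}
\DeclareMathOperator{\rd}{read}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\Aut}{Aut}

\title{Subactions of subshifts of finite type up to conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known simulation theorems realize an effectively closed action as a factor of a subaction of a subshift of finite type (SFT). We replace the factor map by a conjugacy. Let $H$ be a finitely generated group, $k\geq 2$, and let $\CC^H$ be the full shift whose alphabet is the Cantor set. For every effectively closed $H$-flow $X$ and every semidirect product $\ZZ^k\rtimes H$, we construct an SFT whose $H$-subaction is topologically conjugate to $X\times\CC^H$. For recursively presented $H$ this characterizes subactions up to stabilization: a flow which has $\CC^H$ as a direct factor is conjugate to a subaction of an SFT if and only if it is conjugate to an effectively closed flow. It also removes the isometric factor from Hochman's theorem, so that mixing flows have mixing simulations. Already for $H=\ZZ$, the bound $k\geq2$ cannot be lowered, and $\CC^H$ cannot be replaced by a distal flow or by a full shift on a finite alphabet.
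\end{abstract}

\section{Introduction}

A subshift of finite type is specified by finitely many local rules, but its restriction to a subgroup can be very complicated. Which dynamical systems occur as such subactions? There is one evident necessary condition. Over a recursively presented group, every subaction of an SFT is effectively closed, meaning that a Turing machine can describe it.

Hochman~\cite{Ho} proved a partial converse: every effectively closed $\ZZ^d$-flow is a factor of a subaction of a $\ZZ^{d+2}$-SFT. Aubrun and Sablik~\cite{AS} and Durand, Romashchenko and Shen~\cite{DRS} showed that one extra dimension is enough for subshifts. Barbieri and Sablik~\cite{BS} replaced $\ZZ^d$ by any finitely generated group $H$, and $\ZZ^{d+2}$ by any semidirect product $\ZZ^k\rtimes H$ with $k\geq2$. Later work covers other ambient groups~\cite{B,BSS} and gives minimal simulations of minimal systems~\cite{DR,GS}.

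These theorems describe \emph{factors} of subactions of SFTs. The subaction itself carries the machinery of the construction, entangled with the simulated system. In~\cite{Ho} it is an almost everywhere one-to-one extension of the product of the given flow with an isometric one. Some enlargement is unavoidable, since an odometer is effectively closed but is not a subaction of any subshift~\cite{Ho}. The lack of a characterization of the subactions themselves is pointed out in the introductions of~\cite{BS} and~\cite{B}.

In this article we show that the whole machinery can be split off as a direct factor, and that this factor can always be the same full shift. Write $\CC=\{0,1\}^{\NN}$.

\begin{mainA}
Let $H$ be finitely generated, $k\geq2$ and $G=\ZZ^k\rtimes H$. For every effectively closed $H$-flow $X$ there is a $G$-SFT whose $H$-subaction is conjugate to $X\times\CC^H$.
\end{mainA}

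Projecting onto $X$ recovers the simulation theorem of~\cite{BS}. The new information is that the subaction is known exactly. For instance, it contains a copy of $X$, and it is mixing whenever $X$ is.

Call a flow $X$ \emph{stable} if it is conjugate to $X\times\CC^H$. Every flow becomes stable after taking its product with $\CC^H$. For stable flows the question above has a complete answer.

\begin{mainB}
Let $H$ be finitely generated and recursively presented. A stable $H$-flow is conjugate to the $H$-subaction of an SFT on $\ZZ^k\rtimes H$, $k\geq 2$, if and only if it is conjugate to an effectively closed flow.
\end{mainB}

Thus computability is the only obstruction that survives stabilization. To our knowledge both statements are new even for $H=\ZZ$ and $G=\ZZ^3$. We do not classify the subactions which are not stable. Proposition~\ref{prop:sharp} shows that further obstructions exist there.

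The proof departs from~\cite{BS} in two ways. First, the hierarchical structures in different cosets of $\ZZ^k$ are not synchronized. Second, no Turing machine ever reads the simulated point. Machines only print a list of tests, in a layer that does not depend on that point, and a one-bit automaton applies the tests. This makes the relevant projections open maps, and an open map of zero-dimensional spaces becomes a trivial bundle after multiplication by a Cantor set.

Our only black box is the theorem of~\cite{AS,DRS}. Storing a point of $\CC$ in a Toeplitz configuration is taken from the constructions in~\cite{Ho,BS}. We also use the last non-zero digit of an integer and its behaviour along arithmetic progressions, an idea found in the work of Aanderaa and Lewis~\cite{AL} and of Greenfeld and Tao~\cite{GT}.

\section{Preliminaries}

An \emph{$H$-flow} $(X,f)$ is a left action of $H$ by homeomorphisms on a compact, metrizable, zero-dimensional space. A \emph{factor map} is an equivariant continuous surjection, and a \emph{conjugacy} is a bijective one. Products carry the diagonal action.

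For a compact set $A$, the group $H$ acts on $A^H$ by $(\sigma_gz)(h)=z(g^{-1}h)$. Since $\CC\times\CC$ is homeomorphic to $\CC$, the flows $\CC^H\times\CC^H$ and $\CC^H$ are conjugate. When $A$ is finite, a closed invariant subset of $A^H$ is a \emph{subshift}. It is an \emph{SFT} if it is defined by finitely many forbidden patterns, and \emph{sofic} if it is a factor of an SFT. If $H\leq G$, the \emph{$H$-subaction} of a $G$-flow is the restriction of the action to $H$.

For an integer $r\geq2$, let $\ZZ_r=\varprojlim\ZZ/r^n\ZZ$. A subset of a finite product of spaces of the form $\CC$, $\ZZ_r$ or $A^{\ZZ}$, with $A$ finite, is \emph{effectively closed} if its complement is a recursively enumerable union of cylinders. We use two standard consequences of compactness. Projections of effectively closed sets are effectively closed. The words which do not appear in an effectively closed $\ZZ$-subshift form a recursively enumerable set.

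Fix a finite symmetric generating set $S$ of $H$ containing $1$. A flow $(X,f)$ with $X\subset\CC$ is \emph{effectively closed} if
\begin{equation}\label{eq:R}
R=\{(x^s)_{s\in S}\in\CC^S \mid x^1\in X \text{ and } x^s=f_{s^{-1}}(x^1)\text{ for all } s\in S\}
\end{equation}
is effectively closed. This is the definition of~\cite{BSS}, and it is equivalent to the one in~\cite{BS}.

\begin{theorem}[\cite{AS,DRS}]\label{thm:box}
If $Q\subset A^{\ZZ}$ is an effectively closed subshift, then the configurations $(i,j)\mapsto t(i)$, for $t\in Q$, form a sofic $\ZZ^2$-subshift.
\end{theorem}

After a change of coordinates, the same holds with $t(j)$ or $t(i+j)$ in place of $t(i)$.

Finally, let $\psi\colon G'\to G$ be a surjective homomorphism with finitely generated kernel and let $Y$ be a $G$-SFT. Then the \emph{pullback} $\{y\circ\psi\mid y\in Y\}$ is a $G'$-SFT homeomorphic to $Y$. Indeed, it is defined by constancy along the generators of the kernel, together with lifts of the forbidden patterns.

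\section{Conjugacy Theorem}

\begin{theorem}\label{thm:main}
Let $H$ be a finitely generated group, $k\geq2$, $\varphi\colon H\to\Aut(\ZZ^k)$ a homomorphism and $G=\ZZ^k\rtimes_\varphi H$. For every effectively closed $H$-flow $(X,f)$ there is a $G$-SFT $Y$ whose $H$-subaction is conjugate to $X\times\CC^H$.
\end{theorem}

The plan is as follows. We first show how to turn open maps into products, and we build a hierarchy of lattices from three one-dimensional sequences. One copy of this hierarchy, in base $p$, stores a point of $\CC$. A second copy, in base $p+1$, tests whether several stored points satisfy the relation $R$. Both steps are given by open maps. We then place one storage layer and one test layer on each coset of $\ZZ^k$ and write down the conjugacy.

\subsection{Open maps and direct products}

The following fact is folklore. We include the proof.

\begin{lemma}\label{lem:open}
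Let $\chi\colon E\to B$ be a continuous open surjection between compact, metrizable, zero-dimensional spaces. There is a continuous map $\kappa\colon E\times\CC\to\CC$ such that $(e,\varepsilon)\mapsto(\chi(e),\kappa(e,\varepsilon))$ is a homeomorphism from $E\times\CC$ onto $B\times\CC$.
\end{lemma}

\begin{proof}
Regard $\chi$ as an open map on $F=E\times\CC$. Choose successively finer finite clopen partitions $\mathcal P_0=\{F\},\mathcal P_1,\dots$ with mesh tending to $0$, such that $\mathcal P_n$ is the product of a partition of $E$ with the cylinders of length $n$ in $\CC$. Order each $\mathcal P_n$.

Let $P\in\mathcal P_n$ meet the fiber over $b\in B$. Its \emph{children over $b$} are the cells of $\mathcal P_{n+1}$ which lie in $P$ and meet that fiber. Their number $m$ is at least $2$. The image of every cell under $\chi$ is clopen, so the set of children is locally constant in $b$. Label the children, in order, by the words
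\[0,\quad 10,\quad\dots,\quad 1^{m-2}0,\quad 1^{m-1}.\]
For $z\in F$, let $\kappa(z)$ be the concatenation of the labels, over $\chi(z)$, of the successive cells containing $z$.

Each label is a non-empty word and a locally constant function of $z$, so $\kappa$ is continuous. The labels of the children of a cell form a complete prefix code. Hence, given $b$, every element of $\CC$ is spelled by exactly one decreasing chain of cells meeting the fiber over $b$. Such a chain determines exactly one point of that fiber. So $(\chi,\kappa)$ is a continuous bijection between compact metrizable spaces.
\end{proof}

\subsection{A hierarchy of lattices from three sequences}

Let $r\geq5$ be an integer, not necessarily prime, and let $D_r=(\ZZ/r\ZZ)\setminus\{0\}$. For non-zero $t\in\ZZ_r$, define $\val(t)\in\NN$ and $\dig(t)\in D_r$ by
\[t\equiv\dig(t)\,r^{\val(t)}\pmod{r^{\val(t)+1}},\]
and put $\val(0)=\infty$. Then
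\begin{equation}\label{eq:dig}
\dig(t+t')=\begin{cases}
\dig(t)&\text{if }\val(t)<\val(t'),\\
\dig(t)+\dig(t')&\text{if }\val(t)=\val(t')<\infty\text{ and this sum is not }0.
\end{cases}
\end{equation}

Let $O_r$ be the set of $\alpha\in D_r^{\ZZ}$ for which some $a\in\ZZ_r$ satisfies $\alpha(i)=\dig(i-a)$ for all $i\in\ZZ\setminus\{a\}$. We call $a$ the \emph{offset} of $\alpha$.

The offset is unique. Indeed, given $a\neq a'$, choose an integer $i\neq a$ with $\val(i-a)>\val(a-a')$ and $\dig(i-a)\neq\dig(a-a')$. By~\eqref{eq:dig}, $\dig(i-a')\neq\dig(i-a)$. The set of pairs $(\alpha,a)$ is effectively closed. Therefore $O_r$ is an effectively closed subshift and the offset depends continuously on $\alpha$.

Let $\alpha,\beta,\gamma\in O_r$ have offsets $a,a',a''$. We say that this triple is \emph{compatible} if, for all $i,j\in\ZZ$,
\[\alpha(i)+\beta(j)\neq0\ \Longrightarrow\ \gamma(i+j)\in\{\alpha(i),\ \beta(j),\ \alpha(i)+\beta(j)\}.\]
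A point $(i,j)$ is a \emph{mark} if $(\alpha(i),\beta(j),\gamma(i+j))=(1,1,2)$. Column $i$ has \emph{level} $n$ if $i\equiv a+r^n\pmod{r^{n+1}}$, and row $j$ has level $n$ if $j\equiv a'+r^n\pmod{r^{n+1}}$. The remaining rows and columns have no level.

\begin{lemma}\label{lem:marks}
Every $\alpha\in O_r$ is the first term of a compatible triple. In any compatible triple, the marks are the crossings of a row and a column of the same level, together with possibly the point $(a,a')$. In particular, a row with no level contains at most one mark.
\end{lemma}

\begin{proof}
Given $\alpha$, choose $a'$ such that neither $a'$ nor $a+a'$ is an integer, and let $\beta,\gamma$ have offsets $a'$ and $a+a'$. This triple is compatible by~\eqref{eq:dig}.

Now take any compatible triple. We first show that $\delta=a+a'-a''$ is zero. Suppose not. There is $e\in\ZZ/r\ZZ$ with $2e\neq0$ and $\dig(\delta)\notin\{e,2e\}$, because these conditions exclude at most three residues for odd $r$ and at most five for even $r$. Choose integers $i,j$ such that $i-a$ and $j-a'$ both have digit $e$ and finite valuation larger than $\val(\delta)$. Then $\alpha(i)=\beta(j)=e$, whereas
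\[\gamma(i+j)=\dig\big((i-a)+(j-a')+\delta\big)=\dig(\delta).\]
This contradicts compatibility, so $a''=a+a'$.

Suppose that $\alpha(i)=\beta(j)=1$ and $(i,j)\neq(a,a')$. By~\eqref{eq:dig}, $\gamma(i+j)$ equals $2$ if $\val(i-a)=\val(j-a')$, and equals $1$ otherwise. This describes the marks.
\end{proof}

Let $Q$ be a non-empty effectively closed $\ZZ$-subshift whose first track takes values in $O_r$. Consider the configurations $(i,j)\mapsto(t(i),\beta(j),\gamma(i+j))$, where $t\in Q$ and the first track of $t$ forms a compatible triple with $\beta,\gamma\in O_r$. Compatibility is a condition on single symbols. By Theorem~\ref{thm:box} and Lemma~\ref{lem:marks}, these configurations form a non-empty sofic subshift. We fix an SFT extension $\Lambda(Q)$ in which they are displayed as layers. Nothing will be assumed about its other layers.

\subsection{Storing a point of the Cantor set}

Let $e_1$ be the first basis vector of $\ZZ^k$. For a large integer $N$, the form
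\[\lambda(v)=v_1+Nv_2+\dots+N^{k-1}v_k\]
vanishes on none of the finitely many vectors $\varphi_s^{-1}(e_1)$, $s\in S$. Fix a prime $p\geq5$ such that
\[c_s=\lambda(\varphi_s^{-1}(e_1))\bmod p\]
is non-zero for every $s\in S$.

Add to $\Lambda(O_p)$ a bit $\xi(i)$ which is constant along each column $i$, and a bit $\eta(j)$ which is constant along each row $j$. Impose two rules:
\begin{enumerate}
\item $\xi(i)=0$ whenever $\alpha(i)\neq1$;
\item $\xi(i)=\eta(j)$ whenever $(i,j)$ is a mark.
\end{enumerate}
Let $\Sigma$ be the pullback of this SFT under the surjection $v\mapsto(\lambda(v),v_2)$ from $\ZZ^k$ to $\ZZ^2$. By Lemma~\ref{lem:marks}, all rows and columns of level $n$ in a configuration $y\in\Sigma$ carry the same bit $x_n$. We set $\pi(y)=(x_n)_{n\in\NN}$.

\begin{lemma}\label{lem:store}
The map $\pi\colon\Sigma\to\CC$ is continuous, translation invariant, surjective and open.
\end{lemma}

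\begin{proof}
Continuity follows from that of the offset, and invariance is clear. Keeping the $\Lambda(O_p)$ layer fixed, we may rewrite the common bit of the rows and columns of each level at will. This gives surjectivity. A finite window of $y$ meets rows and columns of only finitely many levels. So if $x'$ agrees with $\pi(y)$ on a long enough prefix, the rewriting produces a preimage of $x'$ which agrees with $y$ on the window. Thus $\pi$ is open.
\end{proof}

We now show that $\pi(y)$ can be read along sparse progressions. Put $A_0=D_p\times\{0,1\}$ and
\[\rd(y,v)=\big(\alpha(\lambda(v)),\,\xi(\lambda(v))\big)\in A_0.\]
This is a function of the symbol $y(v)$. For $c\in D_p$, let $P_c$ be the set of sequences $t\in A_0^{\ZZ}$ for which there are $a\in\ZZ_p$ and $x\in\CC$ such that, for every $m\in\ZZ\setminus\{a\}$,
\begin{equation}\label{eq:Pc}
t(m)=\begin{cases}
(1,\ x_{\val(m-a)})&\text{if } c\dig(m-a)=1,\\
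(c\dig(m-a),\ 0)&\text{otherwise.}
\end{cases}
\end{equation}
Dividing the first track by $c$ gives an element of $O_p$, so $t$ determines its offset $a$. Every valuation occurs in the first case of~\eqref{eq:Pc}, so $t$ also determines $x$. We write $x=\code(t)$. The map $\code$ is shift invariant and its graph is effectively closed.

\begin{lemma}\label{lem:sample}\leavevmode
\begin{enumerate}
\item Let $y\in\Sigma$ and $v,u\in\ZZ^k$ with $\lambda(u)\equiv c\not\equiv0\pmod p$. Then the sequence $m\mapsto\rd(y,v+mu)$ lies in $P_c$ and has code $\pi(y)$.
\item Let $t\in P_c$ and let $I$ be a finite interval not containing the offset of $t$. For all large $M$, the word $t|_I$ reappears at every translate of $I$ by a multiple of $p^M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a$ be the offset of the layer $\alpha$ of $y$. The integer $w=\lambda(u)$ is a unit in $\ZZ_p$, so
\[\lambda(v+mu)-a=w(m-\tilde a),\qquad\text{where }\tilde a=w^{-1}(a-\lambda(v)).\]
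Multiplication by $w$ preserves valuations and multiplies digits by $c$. This gives~\eqref{eq:Pc} with offset $\tilde a$. For the second item, take $M$ larger than the valuation of $m$ minus the offset, for all $m\in I$.
\end{proof}

\subsection{Testing the relation}

Recall the relation $R$ from~\eqref{eq:R}. For $\mathbf y=(y^s)_{s\in S}\in\Sigma^S$ and $v\in\ZZ^k$, put
\[\rd(\mathbf y,v)=\big(\rd(y^s,\varphi_s^{-1}(v))\big)_{s\in S}\in A:=A_0^S.\]
Our goal is to recognize the set
\[\RR=\{\mathbf y\in\Sigma^S\mid(\pi(y^s))_{s\in S}\in R\}.\]
Note that the offsets of the configurations $y^s$ are unrelated to each other.

\paragraph{The tests.} The subshift
\[T=\Big\{(t^s)_{s\in S}\in\prod_{s\in S}P_{c_s}\ \Big|\ (\code(t^s))_{s\in S}\in R\Big\}\subset A^{\ZZ}\]
is effectively closed. Some words do not appear in it, since the letter $(2,1)$ occurs at most once in an element of $P_c$. Let $u_0,u_1,\dots$ be a computable enumeration of the non-empty words which do not appear in $T$. Take two new letters $\#$ and $\circ$. Let $W_n$ be the word
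\[\#u_0\#u_1\cdots\#u_n,\]
followed by one letter $\circ$ if its length is a multiple of $p$. Thus $|W_n|$ is coprime to $p$.

Put $q=p+1$. Let $Q$ be the set of pairs $(\alpha,w)$, with $\alpha\in O_q$ and $w\in(A\cup\{\#,\circ\})^{\ZZ}$, satisfying the following condition. For each $n$, the letters of $w$ on the columns of level $n$, taken from left to right, spell a shift of the periodic sequence $W_n^{\infty}$. This is a non-empty effectively closed subshift.

Let $\Lambda$ be the pullback of $\Lambda(Q)$ under $v\mapsto(v_1,v_2)$. A \emph{line} is a coset of $\ZZ e_1$ in $\ZZ^k$. It inherits its marks, and its level if there is one, from the row onto which it projects. We write $w(v)$ for $w(v_1)$.

\paragraph{The automaton.} Let $E$ be the set of triples $(\mathbf y,\omega,b)\in\Sigma^S\times\Lambda\times\{0,1\}^{\ZZ^k}$ which obey the following rules at every $v\in\ZZ^k$. Marks and letters refer to $\omega$.
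\begin{enumerate}
\item[(a)] If $v$ is not a mark, or if $w(v)=\circ$, then $b(v)=b(v-e_1)$.
\item[(b)] If $v$ is a mark and $w(v)=\#$, then $b(v-e_1)=1$ and $b(v)=0$.
\item[(c)] If $v$ is a mark and $w(v)\in A$, then $b(v)=1$ if and only if $b(v-e_1)=1$ or $\rd(\mathbf y,v)\neq w(v)$.
\end{enumerate}

\begin{proposition}\label{prop:test}
The projection $E\to\Sigma^S$ has image $\RR$, and it is open as a map from $E$ onto $\RR$.
\end{proposition}

\begin{proof}
Fix $\mathbf y\in\Sigma^S$ and $\omega\in\Lambda$, and put $\mathbf x=(\pi(y^s))_{s\in S}$. The rules for $b$ on different lines are independent.

A line with no level has at most one mark, and the rules always have a solution on it. If it has a mark carrying $\#$, let $b$ drop from $1$ to $0$ there. Otherwise let $b$ be constantly $1$.

On a line of level $n$, the marks are the points $v_m=v_0+mq^{n+1}e_1$, $m\in\ZZ$. Put $t(m)=\rd(\mathbf y,v_m)$. Since $q\equiv1\pmod p$, we have $\lambda(\varphi_s^{-1}(q^{n+1}e_1))\equiv c_s\pmod p$. By Lemma~\ref{lem:sample}, $t$ belongs to the subshift
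\[T_{\mathbf x}=\Big\{(t^s)_{s\in S}\in\prod_{s\in S}P_{c_s}\ \Big|\ (\code(t^s))_{s\in S}=\mathbf x\Big\}.\]
The letters $w(v_m)$ spell a shift of $W_n^\infty$. Call the interval of indices $m$ occupied by one of the listed copies of $u_i$ a \emph{slot} of $u_i$. The bit $b$ is reset to $0$ at each $\#$, turns to $1$ at the first disagreement between $t$ and $w$, and must be $1$ on reaching the next $\#$. So the rules have a solution on this line if and only if $t$ differs from $u_i$ on every slot of $u_i$, for every $i\leq n$. The solution is then unique.

\emph{The image contains $\RR$.} If $\mathbf x\in R$, then $T_{\mathbf x}\subset T$. No $u_i$ appears in $t$, so there is a solution on every line. This holds for every choice of $\omega$.

\emph{The image is contained in $\RR$.} If $\mathbf x\notin R$, the subshifts $T_{\mathbf x}$ and $T$ are disjoint. By compactness, there is $\ell$ such that they share no word of length $\ell$. Choose $n$ so that all words of length $\ell$ of $T_{\mathbf x}$ are among $u_0,\dots,u_n$, and take a line of level $n$.

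Let $I$ be an interval of length $\ell$ which avoids the offsets of all components of $t$. Then $t|_I=u_i$ for some $i\leq n$. By Lemma~\ref{lem:sample}, this word reappears in $t$ with period $p^M$ for some $M$. The slots of $u_i$ recur with period $|W_n|$, which is coprime to $p$. By the Chinese remainder theorem, $t$ equals $u_i$ on one of these slots. Hence there is no solution $b$, whatever $\omega$ is.

\emph{Openness.} Let $(\mathbf y,\omega,b)\in E$ and let $F\subset\ZZ^k$ be finite. It suffices to show that for every $\mathbf y'\in\RR$ close enough to $\mathbf y$, there is $b'$ with $(\mathbf y',\omega,b')\in E$ and $b'|_F=b|_F$.

We define a finite set $F'$ of marks by considering each line which meets $F$. If the line has no level, we put its mark, if any, into $F'$. If it has a level, we take the last mark carrying $\#$ before the first point of $F$ on the line. We put into $F'$ all marks from this one up to the last point of $F$ on the line.

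Every $\mathbf y'\in\RR$ close enough to $\mathbf y$ satisfies $\rd(\mathbf y',v)=\rd(\mathbf y,v)$ for all $v\in F'$. On the lines with no level which meet $F$, let $b'=b$. The rules still hold there. On every other line choose any solution, which exists because $\mathbf y'\in\RR$. On a line with a level, the value of the solution at $v$ depends only on what has been read since the last $\#$. Therefore $b'$ agrees with $b$ on $F$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The product in $G$ is $(v,h)(v',h')=(v+\varphi_h(v'),hh')$, and we identify $h\in H$ with $(0,h)$. For a configuration $z$ on $G$ and $h\in H$, define a configuration $z_h$ on $\ZZ^k$ by
\[z_h(v)=z\big((0,h)(v,1)\big).\]
A direct computation gives, for $g,h,s\in H$,
\begin{equation}\label{eq:planes}
(\sigma_gz)_h=z_{g^{-1}h},\qquad z\big((0,h)(v,1)(0,s)\big)=z_{hs}(\varphi_s^{-1}(v)).
\end{equation}

We use five layers, $z_h=(y_h,\varepsilon_h,\omega_h,b_h,\varepsilon'_h)$. The layers $\varepsilon_h$ and $\varepsilon'_h$ are unconstrained elements of $\{0,1\}^{\ZZ^k}$, which we identify with $\CC$. Let $Y$ be the set of all $z$ such that
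\[\big((y_{hs})_{s\in S},\ \omega_h,\ b_h\big)\in E\qquad\text{for every }h\in H.\]
Every element of $G$ has the form $\mathbf g=(0,h)(v,1)$ for a unique pair $(h,v)$. The rules of $\Sigma$ and $\Lambda$ at $(h,v)$ involve the symbols at $\mathbf g(u,1)$, for $u$ in a fixed finite set. By~\eqref{eq:planes}, rules (a)--(c) involve only the symbols at $\mathbf g$, at $\mathbf g(-e_1,1)$ and at $\mathbf g(0,s)$ for $s\in S$. None of these rules depends on $\mathbf g$. So $Y$ is a $G$-SFT.

Let $z\in Y$ and put $x_h=\pi(y_h)$. By Proposition~\ref{prop:test}, $x_h\in X$ and $x_{hs}=f_{s^{-1}}(x_h)$ for all $h\in H$ and $s\in S$. Induction on word length gives
\begin{equation}\label{eq:orbit}
x_h=f_{h^{-1}}(x_1)\qquad\text{for all }h\in H.
\end{equation}

Apply Lemma~\ref{lem:open} to the open surjections of Lemma~\ref{lem:store} and Proposition~\ref{prop:test}. We obtain continuous maps $\theta$ and $\kappa$ such that
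\begin{align}
\Sigma\times\CC&\to\CC\times\CC,&(y,\varepsilon)&\mapsto\big(\pi(y),\theta(y,\varepsilon)\big),\label{eq:h1}\\
E\times\CC&\to\RR\times\CC,&(\mathbf y,\omega,b,\varepsilon')&\mapsto\big(\mathbf y,\kappa(\mathbf y,\omega,b,\varepsilon')\big)\label{eq:h2}
\end{align}
are homeomorphisms. Define $\Phi\colon Y\to X\times\CC^H\times\CC^H$ by
\[\Phi(z)=\Big(\pi(y_1),\ \big(\theta(y_h,\varepsilon_h)\big)_{h\in H},\ \big(\kappa((y_{hs})_{s\in S},\omega_h,b_h,\varepsilon'_h)\big)_{h\in H}\Big).\]
This map is continuous, and it is $H$-equivariant by~\eqref{eq:planes} and~\eqref{eq:orbit}.

To see that $\Phi$ is bijective, take $(x,\zeta,\zeta')\in X\times\CC^H\times\CC^H$. By~\eqref{eq:orbit}, a preimage must satisfy $\pi(y_h)=f_{h^{-1}}(x)$. By~\eqref{eq:h1}, for each $h$ there is exactly one pair $(y_h,\varepsilon_h)$ with this property and with $\theta(y_h,\varepsilon_h)=\zeta(h)$. For these choices, every tuple $(y_{hs})_{s\in S}$ lies in $\RR$. By~\eqref{eq:h2}, for each $h$ there is then exactly one triple $(\omega_h,b_h,\varepsilon'_h)$ which completes this tuple to an element of $E\times\CC$ on which $\kappa$ takes the value $\zeta'(h)$. The resulting configuration lies in $Y$ and is the unique preimage.

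Thus $\Phi$ is a conjugacy. Since $\CC^H\times\CC^H$ is conjugate to $\CC^H$, the theorem follows.\qed

\section{Consequences and remarks}

We first deduce the characterization of stable subactions. We then list properties which the simulation inherits from the simulated flow, and we end by discussing how far the statement can be changed.

\subsection{A characterization of stable subactions}

\begin{theorem}\label{thm:char}
Let $H$ be finitely generated and recursively presented, $k\geq2$ and $G=\ZZ^k\rtimes H$. For a stable $H$-flow $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is conjugate to an effectively closed flow;
\item $X$ is conjugate to the $H$-subaction of a $G$-SFT;
\item $X$ is conjugate to the $H$-subaction of an SFT on some finitely generated, recursively presented group containing $H$.
\end{enumerate}
Moreover, an $H$-subshift $Z$ is effectively closed if and only if $Z\times\CC^H$ is conjugate to the $H$-subaction of a $G$-SFT.
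\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} and stability show that (1) implies (2). The group $G$ is finitely generated and recursively presented, so (2) implies (3).

Assume (3), with ambient group $K$. Code a configuration on $K$ by listing, in binary, its values on all words in the generators of $K$. The equalities between words can be enumerated, and so can the occurrences of forbidden patterns. The valid codes therefore form an effectively closed set. Each generator of $H$ acts on it by a computable reindexing. This gives (1).

The same coding shows that an effectively closed $H$-subshift is conjugate to an effectively closed flow, to which Theorem~\ref{thm:main} applies. Conversely, if $Z\times\CC^H$ is conjugate to a subaction, then $Z$ is a factor of an effectively closed flow. A subshift with this property is effectively closed~\cite[Lemma 4.1 of the 2016 arXiv version]{BS}.
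\end{proof}

In particular, no recursively presented overgroup of $H$ yields more stable subactions than $H\times\ZZ^2$ does.

\subsection{Simulations which keep the dynamics}

For a direct product $H\times\ZZ^2$, the construction of~\cite{BS} repeats one hierarchical structure on every coset of $\ZZ^2$. Its $H$-subaction is therefore not transitive, whatever flow is simulated. This defect now disappears.

\begin{corollary}\label{cor:keep}
Let $H$ be infinite, and let $X$ and $Y$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item $X$ is a retract of the $H$-subaction of $Y$: the factor map $Y\to X$ has a continuous equivariant section.
\item If $X$ is topologically mixing, then so is the $H$-subaction of $Y$.
\item Every invariant probability measure on $X$ lifts to an $H$-invariant one on $Y$. The lift can be chosen ergodic, or mixing, whenever the original measure is.
\item If $k=2$ and the action on $X$ is free, then $Y$ is strongly aperiodic, that is, $G$ acts freely on $Y$.
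\end{enumerate}
\end{corollary}

\begin{proof}
The flow $\CC^H$ has a fixed point and is topologically mixing, and it carries a Bernoulli measure, which is mixing. Taking products gives the first three items.

For the last one, suppose that $(v,h)$ fixes $z\in Y$. The subgroup $\ZZ^2$ acts by translations on each $y_g$, and $\pi$ is translation invariant. Hence $f_h$ fixes $\pi(y_1)$, and so $h=1$. Then $v$ fixes both offsets of $y_1$, which forces $\lambda(v)=v_2=0$. So $v=0$.
\end{proof}

\subsection{Other kernels and comments on the stabilizing factor}

\begin{corollary}
Theorem~\ref{thm:main} holds for $G=N\rtimes H$, where $N$ is any finitely generated nilpotent group which is not virtually cyclic.
\end{corollary}

\begin{proof}
The abelianization of $N$ has rank $k\geq2$. The kernel of the map from $N$ onto its torsion-free abelianization $\ZZ^k$ is characteristic and finitely generated. Pull back the SFT of Theorem~\ref{thm:main} under $N\rtimes H\to\ZZ^k\rtimes H$. This does not change the $H$-subaction.
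\end{proof}

The hypothesis $k\geq2$ is needed. An example of Jeandel, discussed in~\cite{DRS,BSS}, is an effectively closed $\ZZ$-flow which is not even a factor of the horizontal subaction of a $\ZZ^2$-SFT.

The next proposition extends Hochman's observation about odometers. It shows that an isometric factor cannot play the role of $\CC^H$, and that a finite alphabet is not enough either.

\begin{proposition}\label{prop:sharp}
Let $X=\ZZ_2$ with the map $x\mapsto x+1$. Let $U$ be either a non-empty distal $\ZZ$-flow or a full shift on a finite alphabet. Then, for every $k$, the flow $X\times U$ is not conjugate to the $\ZZ$-subaction of any subshift on $\ZZ\times\ZZ^k$.
\end{proposition}

\begin{proof}
Suppose that $Y$ is such a subshift.

If $U$ is distal, so is the subaction. The restriction of $Y$ to $\ZZ\times\{0\}$ is a factor of the subaction, so it is a distal $\ZZ$-subshift (see~\cite{Au}). It is finite, because an infinite $\ZZ$-subshift contains two distinct asymptotic points. Then some non-zero power of the shift fixes every line of every configuration of $Y$. This is impossible, as $X$ has no periodic point.

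Now let $U$ be a full shift, and identify $Y$ with $X\times U$. Let $g$ be a generator of $\ZZ\times\ZZ^k$, and write $g(x,u)=(x+a_g(x,u),F_g(x,u))$. The function $a_g$ is continuous and invariant under the subaction, which is transitive. So $a_g$ is constant.

By continuity, there is $n$ such that for every generator $g$, the symbol $F_g(x,u)(0)$ depends on $x$ only through $x\bmod2^n$. By equivariance, the same holds for the whole sequence $F_g(x,u)$. Hence, for $\delta\in2^n\ZZ_2$, the map $\tau_\delta(x,u)=(x+\delta,u)$ commutes with all of $\ZZ\times\ZZ^k$. For small non-zero $\delta$, the orbits of the distinct points $z$ and $\tau_\delta(z)$ therefore stay uniformly as close as we wish. This contradicts the expansivity of $Y$.
\end{proof}

Two questions remain. The first is to describe the subactions which are not stable. The second is whether one extra dimension suffices for subshifts: is $Z\times\CC^{\ZZ}$ conjugate to the horizontal subaction of a $\ZZ^2$-SFT for every effectively closed $\ZZ$-subshift $Z$?

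\end{document}
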